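# A critical gradient criterion on one velocity component, with a rough time-dependent direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a strong solution of the 3D Navier–Stokes equations continues past time $T$ if $\nabla(u\cdot\beta(t))\in L^p(0,T;L^{q,\infty})$, where $2/p+3/q=2$ and $2<q<3$. At the endpoint $p=2$ it suffices that $u\cdot\beta\in L^2(0,T;\dot B^1_{3,2})$. The unit vector $\beta(t)$ need only be measurable and approach a limit at rate $(T-t)^\alpha$ for some $\alpha>1/4$. This weakens both hypotheses of a theorem of Liu and Zhang. To our knowledge the criteria are new even for a constant direction.

## 1. Introduction

Consider
$$\partial_tu+u\cdot\nabla u-\Delta u+\nabla\Pi=0,\qquad \operatorname{div}u=0\qquad\text{in }(0,T)\times\mathbb R^3,\quad T<\infty .$$
A *strong solution* is a solution in $C([0,T);H^1)\cap L^2_{\rm loc}([0,T);H^2)$. It satisfies the energy equality. For $t>0$, both $u$ and $\Pi$ are smooth in time with values in $H^\infty=\bigcap_nH^n$. The solution extends past $T$ if it is bounded near $T$.

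### Known results

For a **time-dependent direction**, the best result we know is that of Liu and Zhang [LZ]. The solution extends if $\beta:[0,T]\to\mathbb S^2$ is piecewise $H^1$ with finitely many jumps and $u\cdot\beta\in L^2(0,T;\dot H^{3/2})$.

For a **constant direction**, the following scale-invariant conditions are known to suffice.

* $u_3\in L^p\dot H^{1/2+2/p}$, $2\le p<\infty$: Chemin–Zhang [CZ], Chemin–Zhang–Zhang [CZZ] and Han–Lei–Li–Zhao [HLLZ].
* $u_3\in L^p\dot B^{1/2+2/p}_{2,\infty}$: Luo–Yin–Zheng [LYZ] for $2<p<\infty$, under an integrability assumption on the initial vorticity, and Guo–Xiong–Zhao [GXZ] for $p=2$.
* $u_3\in L^{p,1}L^r$, $2/p+3/r=1$, $3<r<\infty$: Wang–Wu–Zhang [WWZ], following the subcritical result of Chae–Wolf [CW]. A variant in $\widetilde L^p\dot B^0_{r,1}$, due to Guo, Wang and Xiong, is reported in [GXZ].

The first two families are $L^2$-based in space. The third requires $\ell^1$ summability over scales.

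Consider in particular the classical gradient condition
$$\nabla u_3\in L^p(0,T;L^q),\qquad \frac2p+\frac3q=2.\tag{1.1}$$
Its sufficiency for $3/2<q\le2$ follows from the first family by Sobolev embedding; the case $q=2$ is also due to Wolf [W1]. For $2<q<3$, the results above give (1.1) only with $L^p$ replaced by the smaller Lorentz space $L^{p,1}$.

### The result

For $f\in H^\infty(\mathbb R^3)$ put
$$[f]_q=\begin{cases}\|\nabla f\|_{L^2},&q=2,\\ \|\nabla f\|_{L^{q,\infty}},&2<q<3,\\ \|\nabla f\|_{L^3}+\|f\|_{\dot B^0_{\infty,2}},&q=3.\end{cases}$$

**Theorem.** *Let $u$ be a strong solution on $[0,T)$. Let $\beta:(0,T)\to\mathbb S^2$ be measurable, and suppose that for some $\beta_*\in\mathbb S^2$ and $\alpha>1/4$,*
$$|\beta(t)-\beta_*|\le C(T-t)^\alpha .\tag{1.2}$$
*Let $2\le q\le3$ and $2/p+3/q=2$. If*
$$\int_0^T[u(t)\cdot\beta(t)]_q^p\,dt<\infty,\tag{1.3}$$
*then $u$ extends as a strong solution beyond $T$.*

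Three things are new.

1. **Both hypotheses of [LZ] are weakened.** A piecewise $H^1$ direction satisfies (1.2) with $\alpha=1/2$, whereas (1.2) allows $\beta$ to be discontinuous at every $t<T$. Moreover
$$[f]_3\lesssim\|f\|_{\dot B^1_{3,2}}\lesssim\|f\|_{\dot H^{3/2}},$$
so one derivative suffices in place of $3/2$.
2. **The critical criterion (1.1) holds for all $2<q<3$**, even with weak $L^q$ in space.
3. **For strong solutions and $2<p<4$, the theorem strictly contains the criterion of [LYZ].** Indeed $[f]_q\lesssim\|f\|_{\dot B^{1/2+2/p}_{2,\infty}}$, and the latter norm requires more than one derivative.

For constant $\beta$ and $p=2$, our space and that of [GXZ] are not comparable. We do not settle the question in [LZ] about completely arbitrary $\beta$, nor (1.1) as it stands for $q\ge3$.

### Method

As in [CW, WWZ], we weight the energy by the one-dimensional backward heat kernel. As in [CZ], we use the pressure-free equation for the vertical vorticity.

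The new step is to measure the weighted energy *modulo gradients*. This removes the pressure exactly, in the spirit of Wolf's local pressure projection [W2]. All but one of the remaining terms contain a factor that the dissipation controls through the Gaussian Poincaré inequality. The exceptional term involves only a two-dimensional divergence-free field, which we control by its vorticity in $L^1+L^{6/5}$.

## 2. Notation

Rotate so that $\beta_*=e_3$. Put
$$A(t)=[u(t)\cdot\beta(t)]_q,\qquad \tau_0=\min(T/2,1/20),\qquad t_1=T-\tau_0 .$$
A *frame* is a pair $(t_0,x_0)\in(T,T+\tau_0]\times\mathbb R^3$. In a frame, for $t\in[t_1,T)$ and $y=(y_h,z)\in\mathbb R^2\times\mathbb R$, set
$$\tau=t_0-t,\quad s=-\log\tau,\quad U(s,y)=\sqrt\tau\,u(t,x_0+\sqrt\tau\,y),\quad \Omega=\operatorname{curl}U .$$
The value $s_1$ of $s$ at $t=t_1$ lies in $[2,|\log\tau_0|]$.

**Constants may depend on $u,\beta,q$. They never depend on the frame, on time, or on the parameter $S$ of Sections 6 and 7.**

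Write $U_3=g+h$ with $g=U\cdot\beta$, and let
$$a(s)=\tau^{1/p}A(t),\qquad k(s)=\|h(s)\|_{H^1(\mathbb R^3)} .$$
By (1.2), $k^2ds\lesssim\tau^{2\alpha-1/2}(\|u\|_{L^2}^2\,ds+\|\nabla u\|_{L^2}^2\,dt)$. Scaling and the energy equality therefore give
$$a^p\,ds=A^p\,dt,\qquad \|U\|_{L^2}^2\lesssim e^{s/2},\qquad \int e^{(\alpha-1/4)s}k^2\,ds\lesssim1 .\tag{2.1}$$

Let $P_j$, $P_{\le j}$, $P_{>j}$ be Littlewood–Paley projections in $y$; see [BCD]. Put
$$X_c=L^\infty_z(L^c_{y_h}),\qquad \nu=\frac3q-1=1-\frac2p\in[0,\tfrac12].$$
By scaling, $[g]_q\lesssim a$. The inclusion $L^{q,\infty}\subset L^2+L^3$ for $2<q<3$ and Bernstein's inequalities give
$$\|\nabla g\|_{L^2+L^3}\lesssim a,\qquad \|P_jg\|_{X_\infty}\lesssim2^{\nu j}a,\qquad \|P_jg\|_{X_3}\lesssim 2^{(\nu-2/3)j}a .\tag{2.2}$$
When $q=3$ we also have
$$\sum_j\|P_jg\|_{L^\infty}^2\lesssim a^2.\tag{2.3}$$

Define
$$m=\|P_{\le0}g\|_{L^\infty},\qquad d=a+k+m,$$
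$$b=a^p+s^4k^2+s^{-2}+\mathbf 1_{\{q=3\}}\,(a^2\log s+m^2).$$
If $q<3$, then $m\lesssim a$. Since $p\ge2$, in all cases and for every $\delta>0$,
$$d+d^2\le\delta+C_\delta b,\qquad d\,e^{-s/6}+e^{-s/2}\lesssim b .\tag{2.4}$$

Finally, let
$$\gamma(z)=(4\pi)^{-1/2}e^{-z^2/4},\qquad d\mu=\gamma(z)\,dy,\qquad \bar f(y_h)=\int f\gamma\,dz,$$
and $\langle z\rangle=(1+z^2)^{1/2}$. A norm without a subscript is that of $L^2(\mu)$. We use the standard Gaussian inequalities
$$\|f-\bar f\|\lesssim\|\partial_zf\|,\qquad \|zf\|\lesssim\|f\|+\|\partial_zf\|.\tag{2.5}$$

## 3. The weighted energy modulo gradients

### The projection

Let $L=\Delta-\frac z2\partial_z=\gamma^{-1}\operatorname{div}(\gamma\nabla\,\cdot\,)$. We shall solve $L\chi=-zU_3/2$.

For $f\in H^\infty$ and $\ell\ge0$, put
$$\kappa_\ell=1-e^{-\ell},\qquad f_\ell=e^{\ell\Delta_h+\kappa_\ell\partial_z^2}f,\qquad \zeta=e^{-\ell/2}z .$$
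Mehler's formula gives
$$E_\ell f:=e^{\ell L}(zf/2)=\tfrac\zeta2f_\ell(y_h,\zeta)+\kappa_\ell(\partial_zf_\ell)(y_h,\zeta).\tag{3.1}$$
Set
$$\sigma[f]=\overline{zf/2}=\overline{\partial_zf},\qquad R_\ell f=E_\ell f-e^{\ell\Delta_h}\sigma[f].$$
Then $\partial_\ell R_\ell f=LR_\ell f$ and $\overline{R_\ell f}=0$. Since $\gamma$ is the kernel of $e^{\partial_z^2}$, we have, suppressing $y_h$,
$$R_\ell f=\tfrac\zeta2f_\ell(\zeta)+\kappa_\ell\big(\partial_zf_\ell(\zeta)-\partial_zf_\ell(0)\big)+\big[(\kappa_\ell\partial_ze^{\kappa_\ell\partial_z^2}-\partial_ze^{\partial_z^2})e^{\ell\Delta_h}f\big](0).$$
Hence, for $\ell\ge1$, $i\ge0$ and $2\le c\le\infty$,
$$\|\langle z\rangle^{-1}\nabla^iR_\ell f\|_{X_c}\le C_i\,e^{-\ell/2}\|f\|_{X_c}.\tag{3.2}$$
For $c=2$, vertical smoothing allows the last norm to be replaced by $\|f\|_{L^2}$. For $\ell\le1$, (3.1) and the heat kernel bounds give
$$\|\langle z\rangle^{-1}\nabla R_\ell f\|_{X_2}\lesssim\ell^{-3/4}\|f\|_{L^2}.$$

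Define $\chi=\chi_0(y_h)+\chi_1$ and $V$ by
$$\nabla_h\chi_0=\nabla_h\Delta_h^{-1}\operatorname{div}_h\bar U_h,\qquad \chi_1=\int_0^\infty R_\ell U_3\,d\ell,\qquad V=U-\nabla\chi .$$
Then $-\Delta_h\chi_0=\sigma[U_3]$, $\bar\chi_1=0$ and $L\chi=-zU_3/2$. Consequently
$$\operatorname{div}(\gamma V)=0,\qquad \operatorname{curl}V=\Omega,\qquad \|\langle z\rangle^{-1}\nabla\chi\|_{X_2}\lesssim\|U\|_{L^2}.\tag{3.3}$$
By (3.1) and (3.2), $\nabla\chi$ and all its derivatives lie in $\langle z\rangle(X_2\cap X_\infty)$, with bounds depending only on Sobolev norms of $U$. This justifies the integrations by parts below.

The field $V$ is orthogonal in $L^2(\mu)$ to every gradient $\nabla\phi\in L^2(\mu)$. Indeed, $\phi-\bar\phi\in H^1(\mu)$ by (2.5), so (3.3) handles this part. For $\bar\phi$, use that $\bar V_h\in L^2(\mathbb R^2)$ is divergence free.

### The energy identity

Put
$$N=\|V\|^2,\qquad D=\|\nabla V\|^2,\qquad M=\nabla^2\chi+\tfrac14zU_3\,\mathrm{Id}.$$

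**Lemma 1.** *The function $N$ is locally Lipschitz, and for almost every $s$,*
$$\frac{dN}{ds}+2D=-2\int M(V,V)\,d\mu .\tag{3.4}$$

*Proof.* Let $\Phi(t,x)=\tau^{-1/2}\gamma\big((x_3-x_{0,3})/\sqrt\tau\big)$, so that $\partial_t\Phi+\Delta\Phi=0$. By orthogonality and scaling,
$$N=\min_\phi\int\Phi(t)\,|u(t)-\nabla\phi|^2dx .$$
Let $W(t)$ be the minimizing gradient, and let $v=u-W$.

The function $G(t',t)=\int\Phi(t')|u(t')-W(t)|^2dx$ is $C^1$ in $t'$, and its derivative is locally bounded in $(t',t)$. It dominates $N(t')$, with equality at $t'=t$. Thus $N$ is locally Lipschitz, and almost everywhere
$$\frac{dN}{dt}=\int\partial_t\Phi\,|v|^2+2\int\Phi\,v\cdot\partial_tu .$$

The equation can be written as
$$\partial_tu=\Delta v-u\cdot\nabla v-v\cdot\nabla W+\big(\Delta W-\nabla\Pi-\tfrac12\nabla|W|^2\big).$$
The bracket is a gradient, so it contributes nothing. Integrating by parts,
$$\frac{dN}{dt}=-2\int\Phi|\nabla v|^2+\int u_3\,\partial_3\Phi\,|v|^2-2\int\Phi\,\nabla W(v,v).$$
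Rescaling and $\gamma'=-z\gamma/2$ give (3.4). ∎

Split $V=V^\flat+V^\sharp$, where $V^\flat=(\bar V_h,0)$. Since $M$ is symmetric and $\bar\chi_1=0$,
$$\int M(V,V)\,d\mu=B^\sharp+B^\flat,$$
where
$$B^\sharp=\int M(V^\sharp,V+V^\flat)\,d\mu,\qquad B^\flat=\int_{\mathbb R^2}\big(\nabla_h^2\chi_0+\tfrac12\sigma[U_3]\,\mathrm{Id}\big)(\bar V_h,\bar V_h)\,dy_h .$$

## 4. The term $B^\sharp$

**Lemma 2.** *For every $\delta>0$, $\ |B^\sharp|\le\delta D+C_\delta\, b\,(N+1)$.*

*Proof.* **Step 1: two bounds for $V^\sharp$.** We claim that
$$\|\langle z\rangle V^\sharp\|^2\lesssim\min\{D,\ s(N+1)\}.\tag{4.1}$$
By (2.5), $\|\langle z\rangle(V-\bar V)\|^2\lesssim D$. By (3.3), $zV_3=2\operatorname{div}V$. Therefore
$$\|\langle z\rangle\bar V_3\|\lesssim\|z\bar V_3\|\le\|zV_3\|+\|z(V_3-\bar V_3)\|\lesssim D^{1/2}.$$
This proves the first bound.

For the second, (3.3) and (2.1) give
$$\int_{|z|>2\sqrt s}z^2|V|^2d\mu\le e^{-s/2}\int z^2e^{z^2/8}|V|^2d\mu\lesssim e^{-s/2}\|U\|_{L^2}^2\lesssim1 .$$
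The region $|z|\le2\sqrt s$ contributes at most $4sN$, and $\|\langle z\rangle V^\flat\|^2\lesssim N$.

**Step 2: two product estimates.** Let $F$ be a matrix field with $\|\langle z\rangle^{-1}F\|_{X_c}\le H$, where $2<c\le\infty$. Set $B_F=\int F(V^\sharp,V+V^\flat)\,d\mu$. Hölder's inequality and the two-dimensional Gagliardo–Nirenberg inequality give
$$|B_F|\lesssim H\,\|\langle z\rangle V^\sharp\|\,N^{1/2-1/c}D^{1/c}.$$
The two bounds in (4.1) and Young's inequality yield, respectively,
$$|B_F|\le\delta D+C_\delta H^{2c/(c-2)}N,\tag{4.2}$$
$$|B_F|\le\delta D+C_\delta(\sqrt s\,H)^{3/2}(N+1)\qquad\text{if }c=3.\tag{4.3}$$
The exponent in (4.2) is $2$ when $c=\infty$.

**Step 3: the structure of $M$.** By the definition of $\chi$, we have $M=\mathcal TU_3+\mathcal ZU_3$, where
$$\mathcal Tf=\int_0^1\nabla^2E_\ell f\,d\ell+\int_1^\infty\nabla^2R_\ell f\,d\ell+\tfrac14zf\,\mathrm{Id},\qquad \mathcal Zf=e^{\Delta_h}\nabla_h^2(-\Delta_h)^{-1}\sigma[f].$$
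Suppose $\hat f$ is supported in $\{|\xi|\lesssim1\}$, or in $\{|\xi|\sim2^j\}$ with $j\ge1$. We claim that, uniformly in $j$,
$$\|\langle z\rangle^{-1}\mathcal Tf\|_{X_c}\lesssim\|f\|_{X_c}.\tag{4.4}$$
The integral over $\ell\ge1$ is covered by (3.2). For $\ell\le1$, (3.1) gives
$$\|\langle z\rangle^{-1}\nabla^2E_\ell f\|_{X_c}\lesssim\|\nabla f_\ell\|_{X_c}+\|\nabla^2f_\ell\|_{X_c}+\ell\|\nabla^3f_\ell\|_{X_c}.$$
For a ball, Bernstein's inequality suffices. For an annulus, $\kappa_\ell\sim\ell$ implies
$$\|\nabla^if_\ell\|_{X_c}\lesssim2^{ij}e^{-4^j\ell/C}\|f\|_{X_c}.$$
Integrating in $\ell$ proves (4.4).

The operator $\mathcal T$ is continuous from $H^\infty$ to $\langle z\rangle X_2$. We may therefore apply it term by term to dyadic decompositions of $g$ and $h$.

**Step 4: the terms $\mathcal Th$, $\mathcal Zh$ and $\mathcal Zg$.** Bernstein's inequality gives $\|P_jh\|_{X_3}\lesssim2^{5j/6}\|P_jh\|_{L^2}$. Hence
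$$\|\langle z\rangle^{-1}(\mathcal Th+\mathcal Zh)\|_{X_3}\lesssim k .$$
Apply (4.3), noting that $(\sqrt s\,k)^{3/2}\le s^4k^2+s^{-9}\le b$.

By (2.2), $\|\sigma[g]\|_{L^2+L^3}\lesssim a$. Hence $\|\mathcal Zg\|_{X_c}\lesssim a$ for $3\le c\le\infty$. Apply (4.2) with $c=2/\nu\in[4,\infty]$, for which $2c/(c-2)=p$.

**Step 5: the term $\mathcal Tg$.** We may assume $a>0$. For an integer $j_0$, put
$$H_\infty=\|\langle z\rangle^{-1}\mathcal TP_{\le j_0}g\|_{X_\infty},\qquad H_3=\|\langle z\rangle^{-1}\mathcal TP_{>j_0}g\|_{X_3}.$$
By (2.2) and (4.4), $H_3\lesssim2^{(\nu-2/3)j_0}a$. There are three cases.

* If $q<3$, take $2^{j_0}\sim a^{p/2}$. Then $H_\infty\lesssim2^{\nu j_0}a$, so $H_\infty^2+H_3^6\lesssim a^p$. Apply (4.2) to both parts.
* If $q=3$ and $a\le s^2$, take $2^{j_0}\sim s^2$. By (2.3), $H_\infty^2\lesssim m^2+a^2\log s$. Also $H_3^6\lesssim s^{-8}a^6\le a^2$. Apply (4.2) to both parts.
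* If $q=3$ and $a>s^2$, take $j_0=0$. Then $H_\infty\lesssim m$ and $(\sqrt s\,H_3)^{3/2}\lesssim a^2$. Apply (4.2) to the low part and (4.3) to the high part. ∎

## 5. The vertical vorticity and the term $B^\flat$

With $\omega=\operatorname{curl}u$, we have
$$(\partial_t+u\cdot\nabla-\Delta)\omega_3=\omega\cdot\nabla u_3 .$$
Let $\omega^0$ solve the corresponding homogeneous equation with $\omega^0(t_1)=\omega_3(t_1)$. Its $L^2$ norm is nonincreasing. The difference $\omega_3-\omega^0$ is smooth and belongs to $C([t_1,T);L^1)$. Indeed, it solves a heat equation with zero data whose source is a sum of products of $L^2$ functions.

In a frame, write $\Omega_3=\Omega^0+w$, where $\Omega^0(s,y)=\tau\,\omega^0(t,x_0+\sqrt\tau y)$. Then $w(s_1)=0$ and
$$\partial_sw+w+(U+\tfrac y2)\cdot\nabla w-\Delta w=\Omega\cdot\nabla U_3 .\tag{5.1}$$
With $\widetilde D=D+e^{-s/2}$, scaling and (3.3) give
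$$\|\Omega^0\|_{L^2}\lesssim e^{-s/4},\qquad \|\Omega\|^2+\|w\|^2\lesssim\widetilde D.\tag{5.2}$$

Let $\Psi$ be the even convex $C^1$ function
$$\Psi(r)=\tfrac56|r|^{6/5}\quad(|r|\le1),\qquad \Psi(r)=|r|-\tfrac16\quad(|r|\ge1).$$
It satisfies
$$\Psi\le r\Psi'\le\tfrac65\Psi,\qquad |\Psi'|\le1,\qquad |\Psi'|^6\le\tfrac65\Psi .$$

Let $\eta(z)=\gamma(z)+\varepsilon_0e^{-z^2/6}$. Here $\varepsilon_0>0$ is fixed so small that $\varepsilon_0/6\le\gamma/10$ on $[-3,3]$. Then $\eta\sim e^{-z^2/6}$, and
$$\eta''+\tfrac12(z\eta)'=\varepsilon_0\Big(\frac16-\frac{z^2}{18}\Big)e^{-z^2/6},\qquad |\eta'|\lesssim|z|\eta,\qquad \langle z\rangle\eta\gamma^{-1/2}\lesssim\eta^{1/6}.\tag{5.3}$$

For a positive, locally absolutely continuous function $\lambda(s)$, put
$$f=w/\lambda,\qquad Y_\lambda=\int\Psi(f)\,\eta\,dy,\qquad \widetilde Y_\lambda=\int f\Psi'(f)\,\eta\,dy .$$
Thus $Y_\lambda\le\widetilde Y_\lambda\le\frac65Y_\lambda$. Splitting $w$ at height $\lambda$ shows that
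$$\|w\|_{L^1(\mu)+L^{6/5}(\mu)}\lesssim\lambda\,(Y_\lambda+Y_\lambda^{5/6}).\tag{5.4}$$

**Lemma 3.** *There are $c_0,C_0>0$, independent of $\lambda$, such that in the sense of distributions in $s$,*
$$Y_\lambda'+c_0Y_\lambda+\frac{\lambda'}\lambda\widetilde Y_\lambda\le C_0(1+Y_\lambda)\Big(\frac{\widetilde D}{\lambda^2}+d^2\Big).\tag{5.5}$$

*Proof.* Multiply (5.1) by $\Psi'(f)\eta/\lambda$, and use $\Psi'(f)\Delta f\le\Delta\Psi(f)$. Spatial cutoffs can be removed because $\Psi(f)\in L^1$. We obtain
$$Y_\lambda'+\frac{\lambda'}{\lambda}\widetilde Y_\lambda\le I_1+I_2,$$
where
$$I_1=\int\Big[-(f\Psi'-\Psi)\eta+\Psi\big(\eta''+\tfrac12(z\eta)'\big)\Big]dy,$$
$$I_2=\int\Big[U_3\eta'\Psi+\lambda^{-1}(\Omega\cdot\nabla U_3)\Psi'\eta\Big]dy .$$

We bound the integrand of $I_1$ in three regions.

* Where $|z|\ge3$, it is at most $-\varepsilon_0z^2e^{-z^2/6}\Psi/27$.
* Where $|z|<3$ and $|f|\le1$, we have $f\Psi'-\Psi=\Psi/5$, so it is at most $-\Psi\eta/10$.
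* Where $|z|<3$ and $|f|>1$, both the integrand and $\langle z\rangle^2\Psi\eta$ are at most $Cf^2\gamma$.

By (5.2), for some $c_0>0$,
$$I_1\le-2c_0\int\langle z\rangle^2\Psi\eta\,dy+C\widetilde D/\lambda^2 .$$

In the first term of $I_2$, write $U_3=P_{\le0}g+P_{>0}g+h$. The part $P_{\le0}g$ contributes at most
$$Cm\int|z|\Psi\eta\,dy\le c_0\int z^2\Psi\eta\,dy+Cm^2Y_\lambda .$$
Put $\Gamma=|\nabla U_3|+|P_{>0}g|+|h|$. By (2.2), $\|\Gamma\|_{L^2+L^3}\lesssim d$. Using $\Psi\le|f||\Psi'|$, (5.2) and (5.3), the rest of $I_2$ is bounded by
$$\frac C\lambda\int(|\Omega|+|w|)\,\Gamma\,|\Psi'|\,\langle z\rangle\eta\,dy\lesssim\frac{\widetilde D^{1/2}}\lambda\,\|\Gamma\Psi'\eta^{1/6}\|_{L^2}\lesssim\frac{\widetilde D^{1/2}}{\lambda}\,d\,(1+Y_\lambda^{1/6}).$$
The last step uses $\|\Psi'\eta^{1/6}\|_{L^\infty}\lesssim1$ and $\|\Psi'\eta^{1/6}\|_{L^6}\lesssim Y_\lambda^{1/6}$. Young's inequality gives (5.5). ∎

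From now on, $\lambda$ denotes the positive solution of
$$(\lambda^2)'+c_0\lambda^2=4C_0(\widetilde D+d^2\lambda^2),\qquad\lambda(s_1)=1.\tag{5.6}$$
This is a linear equation for $\lambda^2$ with locally bounded coefficients. With $Q=\widetilde D/\lambda^2+d^2$, it reads $\lambda'/\lambda=-c_0/2+2C_0Q$. Hence (5.5) gives $Y_\lambda'\le C_0Q(1-Y_\lambda)$. Since $Y_\lambda$ is continuous and $Y_\lambda(s_1)=0$,
$$Y_\lambda\le1 .\tag{5.7}$$

**Lemma 4.** *For every $\delta>0$, $\ |B^\flat|\le\delta(D+\lambda^2)+C_\delta\, b\,(1+N+\lambda^2)$.*

*Proof.* The planar field $\bar V_h$ is divergence free, with curl $\overline{\Omega^0}+\bar w$. By (5.4), (5.7) and Jensen's inequality,
$$\|\bar w\|_{L^1+L^{6/5}(\mathbb R^2)}\lesssim\lambda .$$

Let $r\in\{3,4\}$, $\varepsilon=e^{-s/4}$ and $\Lambda\ge1$. We estimate $\bar V_h$ in $L^r(\mathbb R^2)$ by splitting its frequencies and using Bernstein's inequality and the Biot–Savart law.

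* Frequencies below $\varepsilon$ contribute $\lesssim\varepsilon^{1-2/r}N^{1/2}\le e^{-s/12}N^{1/2}$.
* Frequencies above $\Lambda$ contribute $\lesssim\Lambda^{-2/r}D^{1/2}\le\Lambda^{-1/2}D^{1/2}$.
* In between, $\overline{\Omega^0}$ contributes $\lesssim\varepsilon^{-2/r}e^{-s/4}\le e^{-s/12}$.
* In between, the $L^1$ part of $\bar w$ contributes $\lesssim\Lambda^{1-2/r}\lambda$. Its $L^{6/5}$ part contributes $\lesssim\Lambda^{2/3-2/r}\lambda$, because the Biot–Savart operator maps $L^{6/5}(\mathbb R^2)$ to $L^3(\mathbb R^2)$.

Thus
$$\|\bar V_h\|_{L^3}^2+\|\bar V_h\|_{L^4}^2\lesssim D/\Lambda+\Lambda\lambda^2+e^{-s/6}(N+1).$$
By (2.2) and the Calderón–Zygmund theorem, the matrix in $B^\flat$ has $L^2+L^3$ norm $\lesssim d$. Taking $\Lambda=1+d/\delta$ gives
$$|B^\flat|\lesssim\delta D+(d+d^2/\delta)\lambda^2+d\,e^{-s/6}(N+1).$$
Apply (2.4) with $\delta^2$ in place of $\delta$, and rename $\delta$. ∎

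**Proposition 5.** *In every frame, the function $\mathcal E=1+N+\lambda^2/(8C_0)$ satisfies*
$$\mathcal E'+D\le Cb\,\mathcal E,\qquad\mathcal E(s_1)\le C.\tag{5.8}$$

*Proof.* Lemmas 1, 2 and 4 give, for any $\delta>0$,
$$N'+2D\le\delta(D+\lambda^2)+C_\delta b\,\mathcal E .$$
By (5.6) and (2.4),
$$(\lambda^2)'+\tfrac{c_0}2\lambda^2\le4C_0D+Cb\,\mathcal E .$$
Divide the second inequality by $8C_0$, add it to the first, and take $\delta$ small. The initial bound follows from $N\le\|U\|^2$ and (2.1). ∎

## 6. Bounds down to scale $e^{-S/2}$

Let $S$ be large. Call a frame *admissible* if $t_0\ge T+e^{-S}$. For $t\in[t_1,T)$, define
$$K(t)=1+\sup\{N\text{ at time }t:\ \text{admissible frames}\}.$$
This function is lower semicontinuous, and $K\lesssim e^{S/2}$ by (2.1).

**Lemma 6.** *In every admissible frame, for all $R\ge1$ and $y_*\in\mathbb R^3$,*
$$\int_{B_R(y_*)}|U|^2dy\lesssim KR.\tag{6.1}$$

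*Proof.* Let $\varphi\in C_c^\infty(B_1)$ be radial with integral one, and let $\varphi_r=r^{-3}\varphi(\cdot/r)$. By Newton's theorem, $\psi=(-\Delta)^{-1}(\delta_0-\varphi)$ is supported in $B_1$. Since $-\Delta U=\operatorname{curl}\operatorname{curl}V$,
$$U-\varphi*U=\operatorname{curl}\operatorname{curl}(\psi*V).$$
The operator on the right has a bounded symbol and a kernel supported in $B_1$. Hence, in any frame,
$$\|U-\varphi*U\|_{L^2(B_1)}\lesssim N^{1/2}.$$
Likewise, $(-\Delta)^{-1}(\varphi_{1/2}-\varphi)$ is smooth and compactly supported, so
$$|(\varphi_{1/2}*U-\varphi*U)(0)|\lesssim N^{1/2}.$$

Suppose $T-t+e^{-S}\le r^2\le\tau_0$. The frame $(t+r^2,x)$ is then admissible for every $x$. The two estimates become
$$\|u-\varphi_r*u\|_{L^2(B_r(x))}^2\lesssim Kr,\qquad\|\varphi_{r/2}*u-\varphi_r*u\|_{L^\infty}\lesssim K^{1/2}/r .$$
Sum the second estimate over the radii $2r,4r,\dots$, up to a radius comparable with $\sqrt{\tau_0}$, where the energy bound applies. This gives $\|\varphi_r*u\|_{L^\infty}\lesssim K^{1/2}/r$. Hence
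$$\int_{B_r(x)}|u|^2dx\lesssim Kr .$$
For $r^2>\tau_0$, this follows directly from the energy bound. Taking $r=R\sqrt\tau$ proves (6.1). ∎

By (6.1), $\|P_{\le-n}g\|_{L^\infty}\lesssim2^{-n}K^{1/2}$ for $n\ge0$. When $q=3$, take $2^n\sim sK$ and apply (2.3) to the remaining $n$ blocks of $P_{\le0}g$. We get
$$m^2\lesssim s^{-2}+a^2\log(sK).\tag{6.2}$$
This also holds for $q<3$, where $m\lesssim a$. Thus, in all cases,
$$b\lesssim a^p\log(sK)+s^4k^2+s^{-2}.$$

In an admissible frame, $s\le\min\{S,|\log(T-t)|\}$. Integrate (5.8), use (2.1), and take the supremum over admissible frames:
$$\log K(t)\le C+C\int_{t_1}^tA^p\log K\,dt'+C\int_{t_1}^TA^p\log\min\{S,|\log(T-t')|\}\,dt'.$$
By (1.3) and dominated convergence, the last integral is $o(\log S)$ as $S\to\infty$. Gronwall's lemma gives $\sup_t\log K=o(\log S)$, and then $\int b\,ds=o(\log S)$.

Returning to (5.8), we conclude that, uniformly over admissible frames,
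$$\sup_tK+\sup_s\lambda^2+\int D\,ds\le S^{o(1)}.\tag{6.3}$$

## 7. Proof of the theorem

Fix $x_0\in\mathbb R^3$. All bounds below are uniform in $x_0$. Put $Q_r=(T-r^2,T)\times B_r(x_0)$ and
$$\mathcal C(r)=r^{-2}\iint_{Q_r}|u|^3,\qquad\mathcal P(r)=r^{-2}\iint_{Q_r}|\Pi|^{3/2}.$$
We use two standard facts.

**(a) $\varepsilon$-regularity** [CKN, Lin]. There is an absolute $\varepsilon_*>0$ such that, for a suitable weak solution, $\mathcal C(r)+\mathcal P(r)\le\varepsilon_*$ implies $|u|\le C/r$ on $Q_{r/2}$. Our solution is suitable in $Q_r$.

**(b) Pressure decay.** For $0<\theta\le1/2$,
$$\mathcal P(\theta r)\le C\theta\,\mathcal P(r)+C\theta^{-2}\mathcal C(r).$$
This follows by splitting $\Pi$ into a Calderón–Zygmund transform of $\mathbf 1_{B_r}u\otimes u$ and a function harmonic in $B_r$.

**Step 1: bounds at all scales above $\rho=e^{-S/2}$.** For $\rho\le r\le\sqrt{\tau_0}$, use the frame $(T+r^2,x_0)$. On $Q_r$ we have $\tau\sim r^2$ and $|y|<1$, and $s$ ranges over an interval of length $\log2$. By (6.1) and the interior div–curl estimate,
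$$\|U\|_{L^2(B_2)}^2\lesssim K,\qquad\|\nabla U\|_{L^2(B_1)}^2\lesssim D+K .$$
Sobolev's inequality and (6.3) give
$$r^{-5/3}\iint_{Q_r}|u|^{10/3}\le S^{o(1)},\qquad \mathcal C(r)\le S^{o(1)}.\tag{7.1}$$
The energy bound gives $\mathcal P(\sqrt{\tau_0})\le C$. Iterating (b) with a fixed small $\theta$ yields
$$\mathcal P(\rho)\le S^{o(1)}.\tag{7.2}$$

**Step 2: choice of $S$.** The time intervals
$$\{t:\ |\log\tfrac1{T-t}-4n^2|<2n\}$$
are pairwise disjoint. By (1.3), for infinitely many $n$ the integral of $A^p$ over the $n$-th interval is at most $1/n$. Take $S=4n^2$ with such an $n$, and work in the frame $(T+e^{-S},x_0)$.

Let $I=[S-\sqrt S,\,S-1/S]$. Since $T-t=e^{-s}-e^{-S}$, the times with $s\in I$ lie in the $n$-th interval. Hence $\int_Ia^p\,ds\lesssim S^{-1/2}$. Using $2\le p\le4$, (2.1), (6.2) and (6.3), we obtain
$$\int_{I'}d^2\,ds\le S^{-1/4+o(1)}\tag{7.3}$$
for every subinterval $I'\subset I$ of length at most one.

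**Step 3: the vertical vorticity is small.** Apply Lemma 3 with the constant function $\lambda_*=S^{1/8}$. For large $S$, (6.3) gives $\lambda\le\lambda_*$, so $Y_{\lambda_*}\le Y_\lambda\le1$. Therefore
$$Y_{\lambda_*}'+c_0Y_{\lambda_*}\le2C_0\big(S^{-1/4}\widetilde D+d^2\big).$$
Integrate from $S-\sqrt S$, using (6.3) and (7.3). On $I_0=[S-1,S-1/S]$ this gives $Y_{\lambda_*}\le S^{-1/4+o(1)}$. By (5.4),
$$\|w\|_{L^1(\mu)+L^{6/5}(\mu)}\le S^{1/8-5/24+o(1)}=S^{-1/12+o(1)}\qquad\text{on }I_0 .$$

For $R\ge1$, let $Z_R=\{|y_h|<2R,\ |z|<1\}$. Together with (5.2) and (2.2), the last estimate gives, on $I_0$,
$$\|\Omega_3\|_{L^1(Z_R)}+\|\nabla U_3\|_{L^1(Z_R)}\lesssim R^2\big(S^{-1/12+o(1)}+d\big).\tag{7.4}$$

**Step 4: the velocity is small.** Let $\varphi^h_R$ be a radial mollifier in $\mathbb R^2$ at scale $R$, supported in the disc of radius $R$. The potential $\psi_R=(-\Delta_h)^{-1}(\delta_0-\varphi^h_R)$ is supported in the same disc, and $\|\nabla\psi_R\|_{L^1}\lesssim R$. With convolution in $y_h$ only,
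$$U=\varphi_R^h*U-\psi_R*\Delta_hU .$$
Moreover, with $\nabla_h^\perp=(-\partial_2,\partial_1)$,
$$\Delta_hU_h=\nabla_h^\perp\Omega_3-\nabla_h\partial_zU_3,\qquad\Delta_hU_3=\operatorname{div}_h\nabla_hU_3 .$$
Move one derivative onto $\psi_R$. Then (6.1) and (7.4) give, on $I_0$,
$$\|U\|_{L^1(B_1)}\lesssim R^{-1/2}K^{1/2}+R^3\big(S^{-1/12+o(1)}+d\big).$$

Take $R=S^{1/42}$ and integrate over $I_0$, using (7.3). The remaining interval $(S-1/S,S)$ contributes at most $CK^{1/2}/S$, by (6.1). Hence
$$\rho^{-4}\iint_{Q_\rho}|u|\le S^{-1/84+o(1)}.$$
By Hölder's inequality,
$$\iint|u|^3\le\Big(\iint|u|\Big)^{1/7}\Big(\iint|u|^{10/3}\Big)^{6/7}.$$
With (7.1), this gives $\mathcal C(\rho)\le S^{-1/600}$ for all large $S$ in our sequence.

**Step 5: conclusion.** Let $\theta=S^{-1/1800}$. By (b) and (7.2),
$$\mathcal C(\theta\rho)+\mathcal P(\theta\rho)\lesssim\theta\,\mathcal P(\rho)+\theta^{-2}\mathcal C(\rho)\le S^{-1/1800+o(1)}.$$
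Fix $S$ in our sequence so large that the left side is at most $\varepsilon_*$ for every $x_0$. By (a), $u$ is bounded on $(T-(\theta\rho/2)^2,T)\times\mathbb R^3$. Therefore $u$ extends as a strong solution beyond $T$. ∎
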